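# A short proof of the Lam–Yamauchi theorems on σ-involutions of c = 4/5 Virasoro vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lam and Yamauchi showed that the σ-involutions of extendable $c=4/5$ Virasoro vectors are 3-transpositions, and that in the order 3 orbifold of the Coxeter–Todd lattice vertex operator algebra they generate ${}^+\Omega^-(8,3)$. We give a short proof of both statements. It uses no Ising vectors, no cocycle computations and no representation theory of the orbifold. It also shows that the orbifold contains exactly 1107 such Virasoro vectors of σ-type.

## 1. Results and previous work

Let $W=L(\frac45,0)\oplus L(\frac45,3)$ be the 3-state Potts vertex operator algebra (VOA), and let $W[\frac25]=L(\frac45,\frac25)\oplus L(\frac45,\frac75)$ be its irreducible module of lowest weight $\frac25$.

Call $e\in V_2$ an **axis** of a VOA $V$ if $e$ is the conformal vector of a subVOA isomorphic to $W$, over which $V$ is a sum of copies of $W$ and $W[\frac25]$. This is a "simple extendable $c=4/5$ Virasoro vector of σ-type" in [LY]. Miyamoto [Mi, Theorem B] showed that

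$$
\sigma_e=\begin{cases}+1&\text{on copies of }L(\frac45,0)\text{ and }L(\frac45,\frac75),\\ -1&\text{on copies of }L(\frac45,3)\text{ and }L(\frac45,\frac25)\end{cases}
$$

is an automorphism of $V$. Clearly $\sigma_{ge}=g\sigma_eg^{-1}$ for $g\in\operatorname{Aut}V$.

A VOA is of *OZ-type* if $V=\mathbb C\mathbf 1\oplus\bigoplus_{n\ge2}V_n$. Then $V_2$ has the commutative product $a\cdot b=a_{(1)}b$ and the symmetric invariant form $(a|b)\mathbf 1=a_{(3)}b$. If $\omega$ is the conformal vector of $V$, every axis satisfies $e\cdot e=2e$ and $(e|e)=(e|\omega)=\frac25$.

The main result of [LY] has two parts, and we prove both.

**Theorem A.** *Let $e\ne f$ be axes of a VOA of OZ-type. Then one of the following holds:*

1. *$(e|f)=0$, $e\cdot f=0$ and $\sigma_ef=f$;*
2. *$(e|f)=\frac1{25}$ and $\sigma_ef=\sigma_fe=e+f-5\,e\cdot f$, and $e,f,\sigma_ef$ are linearly independent.*

*In particular $\sigma_e\sigma_f$ has order at most 3, so the involutions of any set of axes generate a 3-transposition group.*

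Let $K$ be the Coxeter–Todd lattice, a module over $\mathbb Z[\zeta]$ with $\zeta=e^{2\pi i/3}$. Let $\nu$ be multiplication by $\zeta$, and let $\hat\nu$ be a lift of $\nu$ to the lattice VOA $V_K$. Write ${}^+\Omega^-(8,3)$ for the group generated by the reflections in the norm 1 vectors of an 8-dimensional orthogonal space of minus type over $\mathbb F_3$.

**Theorem B.** *The VOA $V_K^{\hat\nu}$ has exactly 1107 axes. Their involutions generate a subgroup of $\operatorname{Aut}V_K^{\hat\nu}$ isomorphic to ${}^+\Omega^-(8,3)$.*

Lam and Yamauchi construct $378+729=1107$ axes and identify the group generated by their involutions [LY, Theorem 5.64]. Theorem B contains that statement.

### Previous proofs

Theorem A is proved in [LY, §3], following Matsuo [Ma]. Hall, Rehren and Shpectorov [HRS] generalized it to axial algebras of Jordan type. Our proof compresses the known argument to a single identity. The main simplification concerns Theorem B.

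The only written proof I know that the group is ${}^+\Omega^-(8,3)$ is the original one. Chen, Lam and Shimakura [CLS] showed that it is the full automorphism group, but they take the subgroup from [LY]. Later work on related orbifolds [BLS, Ko] uses the action on irreducible modules. That method requires regularity of the orbifold, the classification of its modules, and their fusion rules.

### What is new

| Step | In [LY] | Here |
|---|---|---|
| Find an axis beyond the 378 evident ones | Two $\sqrt2E_8$ sublattices of the Leech lattice, and the VOA generated by two Ising vectors | A $3\times3$ Fourier matrix (§5) |
| Locate it relative to the 378 | An explicit expansion, with a case analysis of cocycle signs | A mean and a variance (§6) |
| Determine how the involutions act | Griess products and counts for lattice vectors of norms 4, 6 and 8 | A formal consequence of Theorem A (§7) |

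The Fourier automorphism is known. It is Lam and Shimakura's generalization [LS] of the triality of [FLM], and we reprove what we need. The new ingredients are the arguments of §§6–7, which start from *any* axis beyond the 378 and never compute a Griess product. In §8 we exclude a central kernel, a point not discussed in [LY]. No result of [LY] is used.

## 2. Quoted facts

**(F1)** [KMY; Mi, Theorem A and §5]. A VOA containing $W$ is a direct sum of graded irreducible $W$-modules. Besides $W$ and $W[\frac25]$ there are four irreducible modules, of lowest weights $\frac23$ and $\frac1{15}$. The VOA has an automorphism $\xi$ that is $1$ on copies of $W$ and $W[\frac25]$, and is $\zeta^{\pm1}$ on copies of the other four.

**(F2)** [FLM, DN]. For a positive definite even lattice $L$, write $V_L=\bigoplus_{\beta\in L}M(1)\mathbf e^\beta$ and $\mathfrak h=\mathbb C\otimes_{\mathbb Z}L\subset (V_L)_1$. We call $\beta$ the *charge*. The automorphisms trivial on $\mathfrak h$ form the torus $\operatorname{Hom}(L,\mathbb C^\times)$. Consequently any two lifts of a fixed-point-free isometry $\nu$ are conjugate under this torus, since $1-\nu$ is invertible on $\mathfrak h$.

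**(F3)** [KMY]; see also [DLTYY, §2]. Let $A=\sqrt2A_2$, with trivial cocycle. Let $\alpha\in A$ be minimal, let $\nu$ be a rotation of order 3, and put $\hat\nu\mathbf e^\beta=\mathbf e^{\nu\beta}$. Let $\omega_A$ be the conformal vector of $V_A$, and put $x_A^\pm=\sum_{k=0}^2\mathbf e^{\pm\nu^k\alpha}$. Then $\frac15(2\omega_A+x_A^++x_A^-)$ is the conformal vector of a copy of $W$ inside $V_A^{\hat\nu}$.

**(F4)** [CS]. Put $\mathcal E=\mathbb Z[\zeta]$ and $\theta=\zeta-\zeta^2$. Then

$$
K=\Big\{x\in\mathcal E^6:\ x_1\equiv\dots\equiv x_6 \ (\mathrm{mod}\ \theta),\ \ \sum x_i\equiv0\ (\mathrm{mod}\ 3)\Big\},
$$

with Hermitian form $\langle x,y\rangle=\frac13\sum x_i\bar y_i$ and real form $(x,y)=2\operatorname{Re}\langle x,y\rangle$. The Hermitian lattice is unimodular of minimum 2. Its unitary group is transitive on the 756 minimal vectors. These are the permutations of $(\theta\zeta^a,-\theta\zeta^b,0,0,0,0)$ and the vectors $\pm(\zeta^{a_1},\dots,\zeta^{a_6})$ with $\sum a_i\equiv0\pmod 3$.

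**(F5)** [Atlas]. The group $\Omega^-_8(3)$, the kernel of the spinor norm on $SO_8^-(3)$, is simple and has Schur multiplier of order 2.

## 3. Proof of Theorem A

Decompose $V$ into graded irreducible modules for the copy of $W$ attached to $e$. The summand $W$ itself meets $V_2$ in $\mathbb Ce$. Since $V_1=0$, any other summand can meet $V_2$ only in its lowest weight space, where $(e_{(1)},\sigma_e)$ acts as $(0,1)$ or $(\frac25,-1)$. The three eigenspaces of $e_{(1)}$ on $V_2$ are orthogonal. Checking on each of them, we find for all $a\in V_2$ that

$$
5\,e\cdot a=25(e|a)e+a-\sigma_ea,\qquad 5\,e\cdot(e\cdot a)=2\,e\cdot a+40(e|a)e. \tag{1}
$$

Put $t=25(e|f)$. The first formula gives $\sigma_ef=te+f-5\,e\cdot f$. Multiply by $f$ and use the second formula for the axis $f$:

$$
f\cdot\sigma_ef=(t-2)\,e\cdot f+\left(2-\tfrac85t\right)f. \tag{2}
$$

The left side is fixed by $\sigma_e$. Apply $1-\sigma_e$, noting from (1) that $(1-\sigma_e)(e\cdot f)=\frac25(f-\sigma_ef)$. This gives

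$$
(1-t)(f-\sigma_ef)=0.
$$

Suppose $\sigma_ef=f$. Then $5\,e\cdot f=te$. Distinct axes are not proportional, so the coefficient of $f$ in (2) gives $t=0$. This is case 1, and $\sigma_e\sigma_f\sigma_e=\sigma_f$.

Otherwise $t=1$, and (1) gives $\sigma_ef=e+f-5\,e\cdot f=\sigma_fe$. Hence $\sigma_e\sigma_f\sigma_e=\sigma_f\sigma_e\sigma_f$. The Gram matrix of $e,f,\sigma_ef$ has diagonal entries $\frac25$ and all other entries $\frac1{25}$, so it is nonsingular. This is case 2. ∎

## 4. The 378 lattice axes

From now on $V=V_K^{\hat\nu}$, which is of OZ-type, and $E$ is its set of axes.

A **line** is a sublattice $A=\mathcal E\alpha\cong\sqrt2A_2$ with $\alpha\in K$ minimal. There are 126 lines. Taking $\alpha=(\theta,-\theta,0,0,0,0)$ in (F4), we see that each line is orthogonal to $18+27=45$ lines, and that $|\langle\alpha,\beta\rangle|=1$ for the other 80 lines $\mathcal E\beta$.

Let $Y=K/\theta K\cong\mathbb F_3^6$, with the form $(x,y)\bmod 3$. This form is nondegenerate because $K$ is unimodular. We use the same letter for a vector and its class in $Y$.

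**Lemma 1.** *The space $Y$ has minus type, and the lines correspond bijectively to its pairs $\pm\alpha$ of norm 1 vectors. Every vector of $Y$ is a sum of two norm 1 vectors.*

*Proof.* Suppose two minimal vectors $\alpha,\beta$ are congruent modulo $\theta K$. The three vectors $\alpha-\zeta^k\beta$ lie in $\theta K$, which has Hermitian minimum 6, and their Hermitian norms sum to 12. So one of them is zero. Thus the minimal vectors give $756/3=252$ vectors of norm 1 in $Y$. A 6-dimensional space has 234 such vectors in plus type and 252 in minus type. This proves the first sentence.

Choose orthonormal $\epsilon_1,\dots,\epsilon_5\in Y$ and put $\alpha=\epsilon_1+\dots+\epsilon_4$, which has norm 1. The nonzero vectors $\alpha-\epsilon_1$, $\alpha+\epsilon_1$, $\alpha+\epsilon_5$ have norms $0,1,2$. Witt's theorem now covers all nonzero vectors, and $0=\alpha-\alpha$. ∎

For $y\in Y$, let $\rho_y$ act on charge $\beta$ by $\zeta^{(y,\beta)}$. These automorphisms commute with $\hat\nu$, so they act on $V$.

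For each line $A=\mathcal E\alpha$, (F2) lets us identify $(V_A,\hat\nu)$ with the pair in (F3). Define

$$
L_A=\left\{\tfrac15\left(2\omega_A+\lambda x_A^++\lambda^{-1}x_A^-\right):\lambda^3=1\right\},\qquad E_1=\bigcup_AL_A .
$$

Then $|E_1|=378$. The map $\rho_y$ acts on $L_A$ by $\lambda\mapsto\zeta^{(y,\alpha)}\lambda$, and

$$
\sum_{e\in L_A}e=\tfrac65\,\omega_A. \tag{3}
$$

Let $r_\alpha$ be the reflection $\beta\mapsto\beta-\langle\beta,\alpha\rangle\alpha$ of $K$. On $Y$ it induces the reflection $y\mapsto y+(y,\alpha)\alpha$.

**Lemma 2.** *We have $L_A=E\cap V_A$. For $e\in L_A$, every $y\in Y$ and every line $B$,*

$$
\sigma_e\rho_y\sigma_e=\rho_{r_\alpha y},\qquad \sigma_eL_B=L_{r_\alpha B}.
$$

*Proof.* Let $e\in L_A$. By (F3) and the action of the $\rho_y$, it is the conformal vector of a copy of $W$ in $V$. Let $\xi\in\operatorname{Aut}V_K$ be the automorphism from (F1).

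There are no weight one vectors of nonzero charge. Hence $e_{(1)}$ acts on $\mathfrak h$ as $\frac25$ times the orthogonal projection onto $\mathbb C\otimes_{\mathbb Z} A$. So $\xi$ is trivial on $\mathfrak h$, and is a character of $K$. This character is trivial on $A$, because $\xi e=e$. It is trivial on any $\beta\perp A$, because $e_{(1)}\mathbf e^\beta=0$. For every $\beta\in K$ we have

$$
2\beta=(\beta-r_\alpha\beta)+(\beta+r_\alpha\beta)\in A+(K\cap A^\perp).
$$

Thus $\xi^2=1=\xi^3$, so $\xi=1$ and $e$ is an axis of both $V_K$ and $V$.

Any further axis $f\in E\cap V_A$ would have $(f|\omega_A)=(f|\omega)=\frac25$. But (3) and Theorem A give $(f|\omega_A)\le\frac1{10}$. Hence $L_A=E\cap V_A$.

Finally, the eigenvalues of $e_{(1)}$ show that $\sigma_e$ acts on $\mathfrak h$ as $r_\alpha$. It therefore sends charge $\beta$ to charge $r_\alpha\beta$, and both formulas follow. ∎

## 5. One more axis

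**Lemma 3.** $E\neq E_1$.

*Proof.* The even lattice

$$
N=\{x\in\mathcal E^6:x_1\equiv\dots\equiv x_6\ (\mathrm{mod}\ \theta)\}
$$

contains $K$ and the root lattice $(\theta\mathcal E)^6\cong A_2^6$. Thus $(V_N)_1\supset\mathfrak{sl}_3^{\oplus6}$. In each coordinate we take $1,\zeta,\zeta^2$ as the weights of the standard basis $v_0,v_1,v_2$ of $\mathbb C^3$.

Let $J:\mathfrak{sl}_3\to(V_N)_1$ be the diagonal embedding. It integrates to an action of $SL_3(\mathbb C)$ on $V_N$ by automorphisms. The centre acts trivially, because $\sum x_i\in\theta\mathcal E$ for $x\in N$. Define $D,P,F\in SL_3(\mathbb C)$ by

$$
Dv_a=\zeta^av_a,\qquad Pv_a=v_{a+1},\qquad Fv_a=\kappa\sum_b\zeta^{-ab}v_b,
$$

with $\kappa$ chosen so that $\det F=1$. Then $D$ and $P$ commute on $V_N$, and

$$
FDF^{-1}=P,\qquad FPF^{-1}=D^{-1}.
$$

The element $D$ acts on charge $x$ by $\chi(\sum x_i)$, where $\chi$ is the additive character of $\mathcal E$ with $\chi(\zeta^a)=\zeta^a$. Its kernel on $\theta\mathcal E$ is $3\mathcal E$, so $V_N^D=V_K$. The element $P$ lifts $\nu$, so by (F2) we may assume $\hat\nu=P|_{V_K}$. Then $V=V_N^{\langle D,P\rangle}$, and $F$ acts on $V$.

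Take $A=\mathcal E(1,\dots,1)$. The vectors $J(D),J(D^2)$ are isotropic and form a basis of $\mathbb C\otimes_{\mathbb Z}A$. Hence $\omega_A$ is a nonzero multiple of $J(D)_{(-1)}J(D^2)$, and $F\omega_A$ is a nonzero multiple of $J(P)_{(-1)}J(P^2)$.

The matrix $P$ is a sum of three root vectors, with roots $-\theta\zeta^a$, and $P^2$ is a sum of three with the opposite roots. The terms of $J(P)_{(-1)}J(P^2)$ involving two different coordinates therefore have $30\cdot9=270$ distinct nonzero charges. By (3), $F\omega_A$ is a linear combination of the three axes in $FL_A$. Three members of $E_1$ involve at most 18 nonzero charges, so $FL_A\not\subset E_1$. ∎

## 6. All the axes

There is an orthogonal decomposition

$$
V_2=H\oplus\bigoplus_A\left(\mathbb Cx_A^+\oplus\mathbb Cx_A^-\right),\qquad (x_A^\pm|x_A^\pm)=0,\quad (x_A^+|x_A^-)=3.
$$

Here $H=(S^2\mathfrak h)^\nu$ is the tensor product of the two eigenspaces of $\nu$, so $\dim H=36$. The next lemma rests on the standard Gram matrix proof that the 126 lines form a projective 2-design (cf. [Ho]).

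**Lemma 4.** *The set $E_1$ spans $V_2$, the form on $V_2$ is nondegenerate, and $\sum_A\omega_A=21\omega$. For all $v\in V_2$,*

$$
\frac{25}9\sum_{e\in E_1}(v|e)^2=\sum_A(v|\omega_A)^2+(v|v)+(v|\omega)^2. \tag{4}
$$

*Proof.* The Gram matrix $M$ of the $\omega_A$ has entries $(\omega_{\mathcal E\alpha}|\omega_{\mathcal E\beta})=\frac14|\langle\alpha,\beta\rangle|^2$. It has rank at most 36 and row sums 21, with $\operatorname{tr}M=126$ and $\operatorname{tr}M^2=756$.

Remove the eigenvalue 21 of the all-ones vector, and list the remaining nonzero eigenvalues, padded with zeros, as $\mu_1,\dots,\mu_{35}$. Then $\sum\mu_i=105$ and $\sum\mu_i^2=315$, so $\sum(\mu_i-3)^2=0$.

Thus $M$ has rank 36, so the $\omega_A$ span $H$ and the form is nondegenerate. It follows that $E_1$ spans $V_2$. Since $(\omega|\omega_A)=1$, the row sums give $\sum\omega_A=21\omega$. The eigenvalues also show that every entry of $M^2-3M$ equals 3. By bilinearity,

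$$
\sum_A(h|\omega_A)^2=3(h|h)+3(h|\omega)^2\qquad(h\in H). \tag{5}
$$

Write $v=h+\sum_Av_A$ according to the decomposition of $V_2$. Summing over the three values of $\lambda$ gives

$$
25\sum_{e\in L_A}(v|e)^2=12(v|\omega_A)^2+9(v_A|v_A).
$$

Sum over $A$, use $\sum(v_A|v_A)=(v|v)-(h|h)$, and eliminate $(h|h)$ by (5). This gives (4). ∎

**Proposition 5.** *Let $u\in E\setminus E_1$. Each $L_A$ contains exactly one axis $e_A$ orthogonal to $u$. Moreover, $y\mapsto\rho_yu$ is a bijection $Y\to E\setminus E_1$. In particular $|E|=378+729=1107$.*

*Proof.* Let $n_A$ be the number of axes in $L_A$ not orthogonal to $u$. By Theorem A and (3), $(u|\omega_A)=n_A/30$. Hence

$$
\sum n_A=30\cdot21\cdot\tfrac25=252.
$$

For $v=u$, equation (4) reads

$$
\frac{25}9\cdot\frac{252}{625}=\frac1{900}\sum n_A^2+\frac25+\frac4{25},
$$

so $\sum n_A^2=504$. Therefore $\sum(n_A-2)^2=504-1008+504=0$. This proves the first assertion.

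We next obtain the formula of [LY, Appendix A]:

$$
u=\omega-\frac19\sum_Be_B. \tag{6}
$$

For $B\ne A$, the nine inner products between $L_A$ and $L_B$ sum to $\frac{36}{25}(\omega_A|\omega_B)$, by (3). By Theorem A they are therefore all $0$ if $B\perp A$, and all $\frac1{25}$ otherwise. So the right side of (6) pairs with $e\in L_A$ to give

$$
\frac25-\frac19\left(\frac{80}{25}+(e_A|e)\right).
$$

This is $0$ for $e=e_A$ and $\frac1{25}$ otherwise, which is $(u|e)$. Lemma 4 now gives (6).

Let $u'\in E\setminus E_1$, with corresponding axes $e'_A$. Let $m(y)$ be the number of lines with $\rho_ye_A=e'_A$. By (6),

$$
(u'|\rho_yu)=\frac25-\frac{126-m(y)}{225}=\frac{m(y)-36}{225}.
$$

If $u'$ is none of the $\rho_yu$, Theorem A forces $m(y)\in\{36,45\}$ for every $y$. For uniformly random $y$, the variance of $m$ is then at most $(9/2)^2<28$.

On the other hand, the 126 conditions $\rho_ye_A=e'_A$ define affine hyperplanes of $Y$, pairwise nonparallel by Lemma 1. They are thus pairwise independent events of probability $\frac13$, and the variance is $126\cdot\frac29=28$. Hence $u'=\rho_yu$ for some $y$.

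Finally, if $\rho_yu=u$, then $\rho_y$ fixes every $e_A$. So $y$ is orthogonal to every norm 1 vector, and $y=0$. ∎

## 7. The involutions act as reflections

Fix $u\in E\setminus E_1$ and the corresponding axes $e_A$. Let

$$
X=Y\perp(\mathbb F_3p\oplus\mathbb F_3z),\qquad (p,p)=0,\quad (p,z)=(z,z)=1.
$$

This is an 8-dimensional space of minus type. Let $\mathcal D$ be its set of norm 1 vectors modulo sign. The reflection in $x\in\mathcal D$ is $r_xw=w+(w,x)x$.

The additive group $Y$ acts on $X$ by the Eichler transformations

$$
t_yp=p,\qquad t_yw=w-(w,y)p\quad(w\in Y),\qquad t_yz=z+y+(y,y)p.
$$

The set $\mathcal D_1=\mathcal D\cap p^\perp$ consists of the points $t_y\alpha$, with $\alpha\in Y$ of norm 1. The other points of $\mathcal D$ are the 729 points $t_yz$. For fixed $\alpha$, both $t_y\alpha$ and $\rho_ye_{\mathcal E\alpha}$ determine, and are determined by, $(y,\alpha)$. So Lemma 1 and Proposition 5 give a $Y$-equivariant bijection

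$$
\mathcal D\longrightarrow E,\qquad t_y\alpha\longmapsto\rho_ye_{\mathcal E\alpha},\qquad t_yz\longmapsto\rho_yu.
$$

Identify the two sets. Each $x\in\mathcal D$ now defines two permutations $\sigma_x$ and $r_x$ of $\mathcal D$.

**Proposition 6.** *As permutations of $\mathcal D$, $\sigma_x=r_x$ for all $x\in\mathcal D$.*

*Proof.* **Step 1: $\sigma_a=r_a$ for $a\in\mathcal D_1$.** By equivariance we may take $a=\alpha\in Y$. Its axis is orthogonal to $u$, so $\sigma_\alpha$ fixes $u$. By Lemma 2 and the uniqueness in Proposition 5, it sends $e_B$ to $e_{r_\alpha B}$. It also conjugates $\rho_y$ to $\rho_{r_\alpha y}$. Thus it acts by

$$
t_y\beta\mapsto t_{r_\alpha y}\,r_\alpha\beta,\qquad t_yz\mapsto t_{r_\alpha y}z,
$$

exactly as $r_\alpha$ does.

**Step 2: $\sigma_xb=r_xb$ for $x\in\mathcal D$ and $b\in\mathcal D_1$.** We may assume $x\ne b$. Step 1 gives $\sigma_bx=r_bx$. If this point is $x$, then both $\sigma_x$ and $r_x$ fix $b$, by Theorem A. Otherwise Theorem A gives $\sigma_xb=\sigma_bx=r_bx=r_xb$.

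**Step 3: $\sigma_z=r_z$.** For $a,b\in\mathcal D_1$, Steps 1 and 2 give

$$
\sigma_z(r_ar_zb)=\sigma_z\sigma_a\sigma_zb=\sigma_{\sigma_za}\,b=r_{r_za}\,b=r_z(r_ar_zb).
$$

In view of Step 2, it suffices to write every $t_yz$ as $r_ar_zb$. By Lemma 1, $y=\alpha+\beta$ with $\alpha,\beta$ of norm 1. Take $b=\alpha+p$, so that $r_zb=t_\alpha z$. Take $a=\beta+cp$, with $c$ chosen so that $(a,t_\alpha z)=1$. Then $r_ar_zb=t_\alpha z+a$ is a norm 1 vector in $z+y+\mathbb F_3p$, and the only such vector is $t_yz$.

Equivariance now gives $\sigma_x=r_x$ for all $x=t_yz$. ∎

## 8. End of the proof of Theorem B

Let $G=\langle\sigma_x:x\in\mathcal D\rangle\le\operatorname{Aut}V$ and $\Gamma=\langle r_x:x\in\mathcal D\rangle={}^+\Omega^-(8,3)$. The group $\Gamma\cap SO(X)$ is a nontrivial normal subgroup of $\Omega=\Omega_8^-(3)$, so it equals $\Omega$ by (F5).

The non-orthogonality graph on $\mathcal D$ is connected. Indeed, for each $\alpha$ the three points $\alpha+cp$ are mutually adjacent, and every $t_yz$ is adjacent to two of them. An element of $\Gamma$ fixing $\mathcal D$ pointwise is therefore $\pm1$. It cannot be $-1$, which would lie in the centre of $\Omega$.

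So $\Gamma$ acts faithfully on $\mathcal D$, and Proposition 6 gives a surjection

$$
\varphi:G\to\Gamma,\qquad\sigma_x\mapsto r_x.
$$

Its kernel $Z$ fixes every axis, hence is central in $G$. It remains to show that $Z=1$.

By connectedness, the involutions $\sigma_x$ are all conjugate in $G$. Thus the commutator subgroup $G'$ has index at most 2, and so $G'=\varphi^{-1}(\Omega)$. Since $\Omega$ is perfect, $G'=G''Z$. Then $G/G''$ is generated by a central subgroup and one further element, so it is abelian. Hence $G'=G''$, and $G'$ is a perfect central extension of $\Omega$ by $Z$.

Suppose $Z\ne1$. By (F5), $G'$ is then the universal central extension of $\Omega$, so $G'\to\Omega$ factors through $\operatorname{Spin}(X)$. Take orthogonal norm 1 vectors $x,x'$. We have $(\sigma_x\sigma_{x'})^2=1$. But the two lifts $\pm xx'$ of $r_xr_{x'}$ in the Clifford algebra both have square $-1$, a contradiction.

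Therefore $G\cong{}^+\Omega^-(8,3)$. With Proposition 5, this proves Theorem B. ∎
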